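# Gonality of singular curves on K3 and abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalisation of the general curve in an arbitrary component of a Severi variety on a K3 or abelian surface. Apart from hyperelliptic and bielliptic curves, we show that either its gonality is within two of the generic value, or a pencil of minimal degree comes from the surface or from a cover with trivial canonical class. We also lift all linear series of small degree. No assumption is made on the class of the curve, on the Picard group, or on the number of singular points.

## Introduction

Let $X$ be a complex projective K3 or abelian surface, let $C\subset X$ be an integral curve, and let $\Gamma$ be its normalisation, of genus $h\ge 2$. The integral curves of geometric genus $h$ form the *Severi variety* of $X$. Each irreducible component $W$ has dimension $h$, and at a general point
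$$T_CW=H^0(\Gamma,K_\Gamma).$$
This is the global counterpart of the description of the $\delta$-constant stratum by the conductor, on which Fantechi, Göttsche and van Straten [FGS] base their study of multiplicities. The right hand side does not involve the singularities of $C$. We use this to determine the special linear series on $\Gamma$, however singular $C$ is.

Call $W$ *primitive* if there is no generically finite morphism $Y\to X$ of degree $>1$, with $Y$ a smooth projective surface, such that $\Gamma\to X$ factors through $Y$ for the general member of $W$. This says nothing about the divisibility of the class of $C$. Every component is the image of a primitive component on a K3 or abelian surface dominating $X$, with the same normalisations (Proposition A.3). So it suffices to treat primitive components.

Call $W$ *exceptional* if the general $\Gamma$ is hyperelliptic, or if it is bielliptic and $b_2(X)-\rho(X)\le 4$. A linear series on $\Gamma$ is *cut out* by a linear system on $X$ if it is the moving part of the pullback of that system.

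**Theorem 1.** *Let $W$ be a primitive, non-exceptional component of genus $h$, let $C\in W$ be general, and let $k$ be the gonality of $\Gamma$. If $2k\le h-2$, then $\Gamma$ has a pencil of degree $k$ which is cut out by a pencil of divisors $D$ on $X$ with $D\cdot C<4k$.*

A general curve of genus $h$ has gonality $\lfloor (h+3)/2\rfloor$. So unless a pencil on $X$ accounts for it, the gonality of $\Gamma$ falls short of this value by at most two, and by at most one if $h$ is even. In a smaller range we can lift every linear series.

**Theorem 2.** *Let $W$ and $C$ be as in Theorem 1. Every base point free linear series of degree $k\le h/8$ on $\Gamma$ is cut out by a linear system of divisors $D$ on $X$ with $D\cdot C<4k$.*

For surfaces of Picard number one the statement becomes numerical.

**Corollary.** *Let $NS(X)=\mathbf Z L$ with $L$ ample, and assume $L^2>2$ if $X$ is a K3 surface. For the general curve of any primitive component of genus $h$ and class $nL$,*
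$$\operatorname{gon}(\Gamma)\ \ge\ \min\Big(\frac{h-1}{2},\ \frac{nL^2}{4}\Big).$$

For smooth curves on K3 surfaces, results of this kind are due to Lazarsfeld [L], Green and Lazarsfeld [GL], and Donagi and Morrison [DM]. Their method builds a vector bundle on $X$ from a linear series on $C$. It extends to singular curves [FKP], [CK], but the resulting bounds weaken as the number of singular points grows.

In the primitive class of a general surface, degeneration methods show that the gonality is the generic one. See Ciliberto and Knutsen [CK] and Knutsen, Lelli-Chiesa and Mongardi [KLM]. Kemeny [K] proves Petri generality on one component, and Bruno and Lelli-Chiesa [BL] prove irreducibility for $h\ge4$ in the K3 case. In multiples of the polarisation, Kemeny [K] finds one component whose general member is not trigonal, for $h$ and $L^2$ large enough. The theorems above cover all components, all classes and all surfaces.

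Our results stop short of a full analogue of Lazarsfeld's theorem. We do not decide whether the loss of one or two in the gonality really occurs, and we do not prove Petri generality.

Here is the idea of the proof. A pencil maps $\Gamma$ into the threefold $X\times\mathbf P^1$. Since the pencil follows all deformations of $C$, the normal bundle of this graph has a very positive line subbundle. This infinitesimal step is in the spirit of Voisin [V] and Pareschi [P]. The subbundle forces the graphs to move in surfaces, which are covers of $X$.

These covers might vary with $C$. Their branch curves would then move in a family whose dimension is bounded below by the ramification met by $\Gamma$, and above by the genus of a canonical divisor of the cover. The Hodge index theorem and Kodaira's canonical bundle formula make the two bounds incompatible. So the cover is constant, and trivial if $W$ is primitive.

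**Conventions.** We work over $\mathbf C$ and fix a nonzero holomorphic 2-form $\omega$ on $X$. We write $K=K_\Gamma$, and use additive notation for line bundles on $\Gamma$.

A *family of curves* in a smooth variety $P$ consists of a smooth projective morphism $\mathcal C\to W$ with connected one-dimensional fibres and smooth irreducible base, and a morphism $\mathcal C\to P$ mapping each fibre birationally onto its image. We freely replace a base by an étale cover of a dense open subset. In particular, we regard a component of the Severi variety as such a family. A tangent vector to $W$ defines a section of the normal sheaf of $\Gamma\to P$.

**Preliminaries.** We use Clifford's theorem, the Castelnuovo–Severi inequality [ACGH], the classification of surfaces [BHPV], and the following three results.

**(P1)** (Arbarello–Cornalba [AC].) If the curves of a family in a surface depend effectively on the parameters, then at a general point the tangent space of the base injects into the sections of the normal sheaf modulo torsion.

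**(P2)** (Green [G].) Let $L$ be a base point free line bundle on $\Gamma$ with $h^0(L)=r+1\ge3$. Then $H^0(K)\otimes H^0(L)\to H^0(K+L)$ is surjective, unless $L$ maps $\Gamma$ onto a rational normal curve. Indeed, the cokernel is dual to the Koszul group $K_{r-1,1}(\Gamma,L)$, to which Theorem (3.c.1) of [G] applies.

**(P3)** (Coppens–Martens [CM].) A curve of gonality $k$ and genus at least 4 has Clifford index $k-2$ or $k-3$. In the second case it has infinitely many pencils of degree $k$.

## A. Equigeneric families and covers.

The first statement is well known; see [DS].

**Proposition A.1.** *An effectively parametrised family of curves of geometric genus $\gamma$ in $X$ has dimension at most $\gamma$. A component $W$ of genus $h\ge2$ has dimension $h$. Its general member is immersed, and $\omega$ identifies $T_CW$ with $H^0(K)$.*

**Proof.** The form $\omega$ identifies the normal sheaf modulo torsion with $K-Z$, where $Z$ is the divisor on which the differential of $\Gamma\to X$ vanishes. So (P1) gives the upper bound.

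For $h\ge2$, the curves algebraically equivalent to $C$ form a variety of dimension $p_a(C)$. The equigeneric locus has codimension at most $p_a(C)-h$ in it, because this is the codimension of the local $\delta$-constant stratum ([DH]; [FGS], Theorem D.2). Hence $\dim W=h$. As $K$ is base point free, $Z=0$. ◊

Let $p:Y\to X$ be generically finite, with $Y$ smooth and projective. We always represent $K_Y$ by the effective divisor of $p^*\omega$.

**Lemma A.2.** *Suppose that a family of immersed curves in $X$ lifts to a family sweeping out $Y$. Let $R$ be the pullback of $K_Y$ to a general member $\Gamma$. Then the tangent vectors of the family give sections in $H^0(K-R)\subset H^0(K)$.*

**Proof.** The map $N_{\Gamma/Y}\to N_{\Gamma/X}=K$ vanishes where the determinant of $dp$ does. So its image is $K-R$. ◊

The role of covers in the Severi problem for K3 surfaces was pointed out by Dedieu [D].

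**Proposition A.3.** *For every component $W$ of genus $h\ge2$ there are a K3 or abelian surface $S$, a dominant rational map $S\dashrightarrow X$, and a primitive component on $S$ whose curves map birationally to those of a dense subset of $W$.*

**Proof.** Suppose that the general member of $W$ lifts to $p:Y\to X$, with image $C_Y$. After base change the lifts form a family. By A.1 and A.2 we have $H^0(K)=H^0(K-R)$, so $R=0$. Thus $K_Y\cdot C_Y=0$ and $C_Y^2\ge 2h-2$.

The Hodge index theorem for $p^*C$ and $C_Y$ gives
$$\deg p\le C^2/(2h-2).$$
So we can choose $Y$ with $\deg p$ maximal. Let $S$ be its minimal model. The effective divisor $K_S$ is orthogonal to a curve of positive square, and $K_S^2\ge0$. Hence $K_S=0$.

The lifted family has dimension $h$, so it is dense in a component of the Severi variety of $S$. That component is primitive by the maximality of $\deg p$. ◊

**Lemma A.4.** *If $h\ge4$ and the general $\Gamma$ is not hyperelliptic, then the general $C\in W$ has no point of multiplicity greater than 3.*

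**Proof.** Otherwise, since $C$ is immersed, there are four distinct points $x_1,\dots,x_4\in\Gamma$ with the same image $x\in X$, all varying algebraically with $C$. For a tangent vector to $W$, the normal displacement at each $x_i$ is determined by the displacement of $x$. So the $x_i$ impose at most two conditions on $H^0(K)$. Then $h^0(x_1+\dots+x_4)\ge3$, contrary to Clifford's theorem. ◊

**Proposition A.5.** *If $W$ is primitive, $h\ge3$, and the general $\Gamma$ is hyperelliptic, then $X$ has an involution $\tau$ with $\tau^*\omega=-\omega$.*

**Proof.** Let $f:\mathcal C\to X$ be the universal map and $\iota$ the fibrewise hyperelliptic involution. Let $\Sigma\subset X\times X$ be the closure of the image of $(f,f\iota)$, and put $\Omega=\omega_1+\omega_2$.

Contracting $f^*\omega$ with a lift of a tangent vector to $W$ gives the corresponding element of $H^0(K)$, on which $\iota$ acts by $-1$. So the image of $\Gamma$ is tangent to the kernel of $\Omega|_\Sigma$. This excludes $\dim\Sigma=4$.

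If $\dim\Sigma=3$, the kernel is a line field, so only one of our curves passes through a general point of $\Sigma$. But those curves form a family of dimension $h-2>0$.

Hence $\Sigma$ is a surface, and $\Omega|_\Sigma=0$. The curves of $W$ lift to a resolution of $\Sigma$, so $\Sigma\to X$ is birational. Thus $\Sigma$ is the graph of a birational involution, which is biregular as $X$ is minimal. ◊

## B. The graph of a pencil.

From now on $W$ is a component whose general $\Gamma$ is not hyperelliptic. Suppose given, after base change, a morphism $\varphi:\mathcal C\to\mathbf P^1$ of degree $k$ on the fibres, with $2k\le h-2$. Put $A=\varphi^*\mathcal O(1)|_\Gamma$.

The maps $(f,g\circ\varphi)$, for $g\in PGL_2$, form a family of immersed curves in $X\times\mathbf P^1$ with base $\widetilde W=W\times PGL_2$. The normal bundle $N$ of a member sits in an exact sequence
$$0\longrightarrow 2A\longrightarrow N\longrightarrow K\longrightarrow 0. \tag{1}$$
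The tangent space of $\widetilde W$ is a subspace $V\subset H^0(N)$ of dimension $h+3$. By A.1, it maps onto $H^0(K)$.

Write $h^0(2A)=3+e$, where $e\ge0$. Let $B$ be the base divisor of $|K-2A|$, of degree $b$, and put $L=K-2A-B$. Write $h^0(L)=r+1$ and $c=\deg L-2r$. Riemann–Roch gives
$$r=h+1-2k+e\ge3,\qquad b=2k-4-2e-c,\qquad h^0(2A+B)=3+e+b. \tag{2}$$
Since $h^0(L)\ge2$ and $h^1(L)\ge2$, the number $c$ is at least the Clifford index of $\Gamma$. Set
$$s=e+b=2k-4-e-c .$$

We consider two cases.

* **Case (a).** $k$ is the gonality of $\Gamma$. If the Clifford index is $k-3$, we choose $\varphi$ so that $e\ge1$.
* **Case (b).** $\varphi$ is arbitrary and $8k\le h$.

The choice in case (a) is possible by (P3). Indeed, by the base point free pencil trick, $e$ is the dimension of the tangent space to $W^1_k(\Gamma)$ at $A$.

**Lemma B.1.** *We have $s\le k-2$ in case (a), and $s\le 2k-5$ in case (b). In both cases $2s+5\le h$, and $L$ does not map $\Gamma$ onto a rational normal curve.*

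**Proof.** In case (a) we have $e+c\ge k-2$ by (P3), and in case (b) we have $c\ge1$. This gives the bounds on $s$.

Suppose that $L$ maps $\Gamma$ with degree $k_0$ onto a rational normal curve. Then $c=r(k_0-2)$, so (2) gives $r(k_0-2)\le 2k-4$. In case (a) this fails because $r\ge3$ and $k_0\ge k\ge3$. In case (b) it fails because $r>6k$ and $k_0\ge3$. ◊

**Proposition B.2.** *In both cases $N$ has a line subbundle $M$ such that $V_0=V\cap H^0(M)$ has codimension at most $s+3$ in $V$, and $V_0$ injects into $H^0(K)$.*

**Proof.** Regard the class $\varepsilon$ of (1) as a linear form on $H^0(2K-2A)$. All sections of $K$ lift to $N$, so the coboundary $H^0(K)\to H^1(2A)$ is zero. By Serre duality, $\varepsilon$ vanishes on the image of
$$H^0(K)\otimes H^0(K-2A)\longrightarrow H^0(2K-2A).$$
By (P2) and B.1, this image is the whole subspace $H^0(2K-2A-B)=H^0(K+L)$.

The restriction of $\varepsilon$ to that subspace is the class of the pullback of (1) along $K-B\to K$. So $K-B\to K$ lifts to $N$. Let $M\subset N$ be the saturation of the lift. Then $M$ injects into $K$, with image $K-B'$ for some $0\le B'\le B$, and $N/M=2A+B'$. By (2), $h^0(N/M)\le s+3$. ◊

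## C. The surfaces swept out by the graphs.

The next statement integrates the subbundle $M$.

**Proposition C.1.** *Consider a family of immersed curves in a smooth projective threefold $P$, with base $\widetilde W$. Suppose that for the general member $\Gamma$ the tangent space of $\widetilde W$ is a subspace $V\subset H^0(N)$. Suppose also that $N$ has a line subbundle $M$ such that $V_0=V\cap H^0(M)$ has codimension $\ell$ in $V$, where*
$$\dim V\ge 2\ell+2 .$$
*Then there are a family of irreducible surfaces $Y_u\subset P$, $u\in U$, and a dominant rational map $\widetilde W\dashrightarrow U$ with the following properties. The curves of the general fibre $\widetilde W_u$ sweep out $Y_u$, and the tangent space to $\widetilde W_u$ at a general point contains $V_0$.*

**Proof.** Let $\mathcal C^t$ be the $t$-fold fibre product of the universal curve over $\widetilde W$, and let $ev_t:\mathcal C^t\to P^t$ be the evaluation. Write a point of $\mathcal C^t$ as $\xi=(\Gamma,x_1,\dots,x_t)$, and put $Z=x_1+\dots+x_t$. Since the curves are immersed, the kernel of $d(ev_t)$ at a general $\xi$ projects isomorphically onto the space $V(-Z)$ of sections in $V$ vanishing on $Z$.

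Let $t\ge0$ be minimal such that, for general $\xi$, the space $V(-Z)$ generates a subsheaf of $N$ of rank at most one. As long as the rank is two, the image of $V(-Z)$ in $H^0(N/M)$ is nonzero, and its dimension drops when a general point is added to $Z$. Hence $t\le\ell$, and
$$\dim V_0(-Z)\ge\dim V-\ell-t\ge2 .$$
So the rank one subsheaf generated by $V(-Z)$ lies in $M$, and $V(-Z)=V_0(-Z)$.

For general $\xi$, the fibre of $ev_t$ is smooth at $\xi$ with tangent space $V(-Z)$. Let $F_\xi$ be its component through $\xi$. The tangent spaces of $F_\xi$ generate subsheaves of rank one. Therefore the curves parametrised by $F_\xi$ sweep out an irreducible surface $Y_\xi$.

We claim that $Y_\xi$ depends only on $\Gamma$. Take a general point $(\Gamma,x_0,\dots,x_t)$ of $\mathcal C^{t+1}$, and let $F$ be the component of the fibre of $ev_{t+1}$ through it. Its tangent space $V_0(-Z-x_0)$ is nonzero, so its curves sweep out a variety of dimension at least two. This variety lies in $Y_\xi$ for every $\xi$ obtained by omitting one of the $t+1$ points. So these surfaces all coincide. Changing the points one at a time proves the claim.

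Thus $\xi\mapsto Y_\xi$ defines a rational map from $\widetilde W$ to the Chow variety of $P$. Let $U$ be its image. The map is constant along each $F_\xi$, so the tangent space of its general fibre contains $V_0(-Z)$ for all general $Z$. As $t<\dim V_0$, these subspaces span $V_0$. ◊

By B.1 and B.2, the proposition applies to the family of section B. Since $V_0\ne0$ injects into $H^0(K)$, the projection $Y_u\to X$ is dominant. Let $\widetilde Y_u$ be the minimal resolution of the normalisation of $Y_u$. The general curve of $\widetilde W_u$ lifts to $\widetilde Y_u$. Let $R$ be the pullback of $K_{\widetilde Y_u}$ to $\Gamma$.

**Corollary C.2.** *In cases (a) and (b) we have $2\deg R+2\le h$.*

**Proof.** By A.2, $V_0\subset H^0(K-R)$. Since $\dim V_0\ge h-s$, the divisor $R$ imposes at most $s$ conditions on $H^0(K)$.

In case (a) we have $s\le k-2$. A subdivisor of $R$ of degree $k-1$ would then move in a pencil, so $\deg R\le k-2$. In case (b), Clifford's theorem gives $\deg R\le 2s\le 4k-10$. ◊

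## D. Rigidity of the covers.

We keep the notation of section C.

**Proposition D.1.** *If $W$ is not exceptional, then the general member of $W$ lifts to one fixed cover $Y\to X$, which is birational over $X$ to the general $Y_u$.*

**Proof.** Let $X_u$ be the normalisation of $X$ in the function field of $Y_u$, let $\Delta_u\subset X$ be its branch curve, and let $Y$ be the minimal resolution of $X_u$. Let $\nu$ be the dimension of the family of the curves $\Delta_u$.

A finite étale cover of $X\setminus\Delta_u$ has no deformations. So, after base change, $X_u$ is constant along the fibres of the map $\widetilde W\dashrightarrow\{\Delta_u\}$, and the curves of such a fibre all lift to the same $Y$. It therefore suffices to prove that $\nu=0$.

*Step 1. A lower bound for $\nu$.* Let $R_0$ be the pullback of $K_Y$ to $\Gamma$. Put
$$\beta=\deg R_0,\qquad s_0=h-h^0(K-R_0).$$
Since $\widetilde Y_u$ dominates $Y$, we have $R_0\le R$. So C.2 gives
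$$h\ge2\beta+2. \tag{3}$$
The fibres of $\widetilde W\dashrightarrow\{\Delta_u\}$ have codimension $\nu$. By A.2, their tangent spaces map to $H^0(K-R_0)$. As $V\to H^0(K)$ is surjective, $s_0\le\nu$.

Moreover $h^0(R_0)=\beta-s_0+1$, and $\Gamma$ is not hyperelliptic. So Clifford's theorem gives
$$\beta\le 2s_0-1\qquad\text{if }\beta>0. \tag{4}$$

*Step 2. An upper bound for $\nu$.* Let $S$ be the minimal model of $Y$, and let $K_S$ be the divisor of the 2-form induced by $\omega$. Let $\gamma$ be the sum of the geometric genera of the irreducible components of $K_S$.

By A.1, each component of $\Delta_u$ moves in a family of dimension at most its geometric genus. It is dominated by a component of $K_Y$, and the curves contracted by $Y\to S$ are rational. Hence
$$s_0\le\nu\le\gamma. \tag{5}$$
Let $C_S$ be the image of $\Gamma$ in $S$. By adjunction and (3),
$$K_S\cdot C_S\le\beta,\qquad C_S^2\ge 2h-2-\beta\ge3\beta+2. \tag{6}$$

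If $S$ has Kodaira dimension zero, then $K_S=0$, so $\nu=\gamma=0$ as required. It remains to exclude Kodaira dimensions two and one.

*Step 3. $S$ is not of general type.* Suppose it is. Then $H^1(S,-K_S)=0$, so $h^0(\mathcal O_{K_S})=1$ and $h^1(\mathcal O_{K_S})=K_S^2+1$. The group $H^1(\mathcal O_{K_S})$ surjects onto the $H^1$ of the normalisation of the support of $K_S$. Hence $\gamma\le K_S^2+1$.

By (6) and the Hodge index theorem,
$$1\le K_S^2\le\frac{\beta^2}{3\beta+2}.$$
So $\beta>3$ and $K_S^2<\beta/3$. Now (4) and (5) give $(\beta+1)/2<\beta/3+1$, that is, $\beta<3$. This is a contradiction.

*Step 4. $S$ is not properly elliptic.* Suppose it is, with fibration $\pi:S\to T$ and multiple fibres $m_iF_i$. By the canonical bundle formula,
$$K_S=\pi^*\mathfrak d+\sum(m_i-1)F_i,$$
where $\mathfrak d$ is an effective divisor of degree $2g(T)-2+\chi(\mathcal O_S)$, and $\chi(\mathcal O_S)\ge0$. The components of $K_S$ of positive genus are supports of whole fibres, and each has genus one.

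Let $a$ be the degree of $\psi:\Gamma\to T$. A curve of genus $h\ge2$ does not lie in a fibre, so $a\ge1$ and $\beta>0$. A section has square $-\chi(\mathcal O_S)\le0$, so $a\ge2$ by (6). Each $m_i$ divides $a$.

An elliptic component of $K_S$ contributes at least $a$ to $K_S\cdot C_S$ if it is a non-multiple fibre, and at least $a(m_i-1)/m_i$ if it is $F_i$. If $a\ge3$, all these contributions are at least 2. Then $\gamma\le\beta/2<s_0$, contrary to (5).

So $a=2$, and all multiple fibres are double. Let $\mu$ be their number. Then
$$\gamma\le\mu+\deg\mathfrak d,\qquad R_0=\psi^*\mathfrak d+Q+E .$$
Here $Q$ consists of $\mu$ points lying over distinct points of $T$, and the effective divisor $E$ comes from the exceptional divisor of $Y\to S$.

Let $\mathfrak d'$ be the largest divisor on $T$ with $\psi^*\mathfrak d'\le R_0$. Then $\mathfrak d'\ge\mathfrak d$. Since $Q$ has at most one point in each fibre of $\psi$,
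$$\deg\mathfrak d'\le\deg\mathfrak d+\deg E.$$

Every function in $H^0(R_0)$ comes from $T$. Otherwise the Castelnuovo–Severi inequality, together with $2g(T)-2\le\deg\mathfrak d\le\beta/2$, would give
$$h\le 2g(T)+\beta-1\le\tfrac32\beta+1,$$
contrary to (3). Hence $h^0(R_0)=h^0(T,\mathfrak d')$.

As $\Gamma$ is not hyperelliptic, $g(T)\ge1$. If $\mathfrak d'\ne0$, then $h^0(\mathfrak d')\le\deg\mathfrak d'$, and
$$s_0=\beta-h^0(\mathfrak d')+1\ \ge\ \deg\mathfrak d+\mu+1>\gamma .$$
This again contradicts (5).

So $\mathfrak d=0$, which forces $g(T)=1$ and $\chi(\mathcal O_S)=0$. Thus $\Gamma$ is bielliptic. Furthermore $S$ has Euler number zero and $b_1(S)\le4$, so $b_2(S)\le6$, while $\rho(S)\ge2$. The rational transcendental cohomology of $X$ embeds into that of $S$. Therefore $b_2(X)-\rho(X)\le4$, and $W$ is exceptional, contrary to our assumption. ◊

## E. Proof of Theorem 1.

**Proposition E.1.** *Let $W$ be primitive and not exceptional, and let $\varphi$ be as in case (a) or (b). Then on the general $\Gamma$ the function $\varphi$ is the restriction of a rational function on $X$ whose polar divisor $D$ satisfies $D\cdot C<4k$.*

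**Proof.** By D.1 and primitivity, $Y_u\to X$ is birational. So $Y_u\subset X\times\mathbf P^1$ is the graph of a rational function $\Phi$ on $X$. After composing with an element of $PGL_2$, we have $\Phi|_\Gamma=\varphi$.

The morphism $\widetilde Y_u\to X$ is a sequence of blow-ups which resolves $\Phi$. Let $m_i$ and $n_i$ be the multiplicities, at the successive centres, of the strict transforms of $C$ and of the pencil defined by $\Phi$. Then
$$\deg R=\sum m_i,\qquad D^2=\sum n_i^2,\qquad D\cdot C-k=\sum m_in_i .$$

Put $q=\sum m_i^2$. By A.4 we have $m_i\le3$, so C.2 gives $q+\deg R\le4\deg R\le 2h-2$. The strict transform of $C$ has arithmetic genus at least $h$. Hence
$$C^2\ge 2h-2+q-\deg R\ge2q .$$
The Cauchy–Schwarz inequality and the Hodge index theorem now give
$$(D\cdot C-k)^2\le q\,D^2\le\frac{q\,(D\cdot C)^2}{C^2}\le\frac{(D\cdot C)^2}{2}.$$
So $D\cdot C\le(2+\sqrt2)k<4k$. ◊

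**Proof of Theorem 1.** The maps of degree $k$ from the curves of $W$ to $\mathbf P^1$ form a scheme of finite type over $W$. Those allowed in case (a) form a constructible subset which dominates $W$. Choose a subvariety of this subset which is generically finite over $W$, and apply E.1. ◊

**Proof of the Corollary.** We may assume $h\ge3$. A K3 surface of Picard number one with $L^2>2$ has no nontrivial automorphism ([H], Corollary 15.2.12). An abelian surface with an involution acting by $-1$ on $\omega$ contains an elliptic curve, so it has Picard number at least two. By A.5, the general $\Gamma$ is therefore not hyperelliptic.

Since $b_2(X)-1\ge5$, the component is not exceptional. If the gonality $k$ is less than $(h-1)/2$, Theorem 1 gives $4k>D\cdot C\ge nL^2$. ◊

## F. Linear series of higher dimension.

**Proof of Theorem 2.** Fix $k\le h/8$. We first show that for general $C\in W$, *every* function of degree $k$ on $\Gamma$ extends to a function on $X$ whose polar divisor $D$ satisfies $D\cdot C<4k$.

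Such a divisor has $D^2\ge0$, so by the Hodge index theorem it lies in one of finitely many numerical classes. Hence the pairs $(\Gamma,\varphi)$ admitting no such extension form a constructible set. If this set dominated $W$, it would contain a subvariety generically finite over $W$. That would contradict E.1 in case (b).

Now let $\Lambda\subset H^0(A)$ define a base point free series of degree $k\le h/8$, and fix a nonzero $\sigma_0\in\Lambda$. For $\sigma\in\Lambda$, the function $\sigma/\sigma_0$ is constant or has degree at most $k$. So it extends to a function $\Phi_\sigma$ on $X$ whose polar divisor has intersection number less than $4k$ with $C$.

As $C$ is nef, a nonzero function on $X$ which vanishes along $C$ has a polar divisor meeting $C$ in degree at least $C^2\ge2h-2$. Since $12k\le 2h-2$, it follows that $\Phi_\sigma$ is unique and that
$$\Phi_{\sigma+\sigma'}=\Phi_\sigma+\Phi_{\sigma'}.$$
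So the $\Phi_\sigma$ form a vector space.

Let $D$ be the polar divisor of a general element of this space. Then all $\Phi_\sigma$ lie in $H^0(X,D)$, and $D\cdot C<4k$. The corresponding subsystem of $|D|$ cuts out the given series. ◊

## G. Examples.

**Example 1.** Let $X\subset\mathbf P^3$ be a smooth quartic whose Picard group is generated by the plane section $H$. Let $W$ be a primitive component of genus $h$ in $|nH|$. Its curves have $\delta$-invariant $2n^2+1-h$.

If $h\le 2n+2$, Theorem 1 gives $\operatorname{gon}(\Gamma)\ge(h-1)/2$, although $\delta$ is almost the whole arithmetic genus. For larger $h$, either the same bound holds, or
$$n<\operatorname{gon}(\Gamma)\le 4n.$$
The upper bound comes from a pencil of planes. By the degree estimate in the proof of A.3, primitivity is automatic when $h>n^2+1$.

**Example 2.** Primitivity cannot be dropped from Theorem 1. Let $X=E\times E'$ be a product of elliptic curves. Let $\Gamma\subset X$ be a general smooth curve of bidegree $(3,5)$, so that it is a triple cover of one factor.

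Then $h=16$ and the gonality $k$ is at most 6, so $2k\le h-2$. By the Castelnuovo–Severi inequality, $\Gamma$ is neither hyperelliptic nor bielliptic. Multiplication by $N\ge5$ maps $\Gamma$ birationally onto a curve $C$ numerically equivalent to $N^2\Gamma$. These images form a family of dimension $h$, so they fill a component of the Severi variety.

Every pencil on $X$ satisfies $D\cdot C\ge N^2>4k$. Thus the pencils of minimal degree on $\Gamma$ are accounted for only on the cover given by multiplication by $N$.
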